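# Spin Correlations in Anomalous $\tau^+\tau^-\gamma$ Production at the $Z^0$ Peak

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the spin-summed distributions for $Z^0\to\tau^+\tau^-\gamma$, the term linear in the anomalous magnetic moment $a_\tau$ requires a helicity flip. We derive, exactly in $m_\tau$, the correlation between the longitudinal spin of one $\tau$ and the transverse spin of the other. Its linear term is larger by a factor of order $\sqrt s/m_\tau$ and is fixed for soft photons by Low's theorem. For isolated photons, and before branching fractions, an explicit observable carries more than 150 times the information of the best possible analysis of the $\tau$ and photon momenta. Its error is within a factor 3 of the best attainable from the $\tau$ decay products. For $2\times10^{11}$ $\tau$ pairs, the statistical reach at tree level is $|a_\tau|<(2.7-5.4)\times10^{-5}$, depending on the decay modes used. The corresponding formulae for the electric dipole moment are also given.

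## 1 Introduction

The $\tau$ lepton decays too quickly for its spin precession to be followed in a magnet. Its dipole moments must be inferred from reactions, and radiative $Z^0$ decays allow this to be done with a real photon.

For an incoming photon momentum $q$ with $q^2=0$ and $m=m_\tau$, we write the electromagnetic vertex as

$$
\gamma^\mu+\frac{i\sigma^{\mu\nu}q_\nu}{2m}\,(a_\tau-i\tilde d\,\gamma_5),\qquad \tilde d=\frac{2m\,d_\tau}{e},\qquad \kappa=a_\tau+i\tilde d . \tag{1}
$$

Here $a_\tau$ and $d_\tau$ denote pointlike couplings added to the Standard Model.

Grifols and Méndez [1] calculated the contribution of $a_\tau^2$ to the radiative width. Biebel and Riemann [2] derived the linear terms analytically and showed that these matter once $|a_\tau|$ is below a few per cent. Gau, Paul, Swain and Taylor [3] evaluated the complete tree-level squared matrix element. The L3 and OPAL measurements [4] reached $|a_\tau|\lesssim0.06$.

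Recently, Buttazzo et al. [5] studied this reaction at FCC-ee and found it to be a subleading probe. Their combination of all channels and energies gives

$$
|a_\tau|<2.8\times10^{-5},\qquad |d_\tau|<2.5\times10^{-18}\,e\,\mathrm{cm}\qquad(95\%\ \mathrm{CL}), \tag{2}
$$

with the first limit led by two-photon fusion.

The calculations in [1–3,5] sum over the $\tau$ spins. Since the dipole vertex flips chirality, its interference with the Standard Model then costs a factor $m/\sqrt s$.

Transverse spin is known to remove this factor. The idea was applied to weak dipole moments in non-radiative events by Bernabéu et al. [6], and recently to future $Z^0$ factories by Du et al. [7]. The work closest to ours is that of Bruß, Nachtmann and Overmann [8]. They studied CP-odd couplings in $Z^0\to\tau^+\tau^-\gamma$ with numerical optimal observables, and found a linear, spin-dependent sensitivity to $d_\tau$. Single-quark polarizations with anomalous gluon couplings were calculated for top pairs in [9].

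In this article we treat the magnetic moment, for which, to our knowledge, the spin correlations of this reaction have not been worked out. We obtain closed formulae for both moments. We also bound the precision of every spin-summed analysis, so that the gain is not measured against one particular fit. As in [2], we keep $Z^0$ exchange and final-state radiation at tree level, and set the weak dipole moments to zero.

Section 2 presents the distributions. Section 3 derives the statistical bounds and evaluates them with cuts. The amplitudes, traces and integrals are collected in Appendix A.

## 2 Spin-Dependent Distributions for $e^+e^-\to Z^0\to\tau^+\tau^-\gamma$

Let $p_1,p_2,k$ be the momenta of $\tau^-,\tau^+,\gamma$. In the rest frame of the pair, axis 3 points along the $\tau^-$, and the photon direction is $(S,0,c)=(\sin\theta,0,\cos\theta)$. We use

$$
\begin{aligned}
&x'=\frac{(p_1+p_2)^2}{s},\qquad z=1-x'=\frac{2E_\gamma}{\sqrt s},\qquad w=\frac z{x'},\qquad r=\frac{m^2}{s},\\
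&\gamma=\frac{\sqrt{x's}}{2m},\qquad \beta=\sqrt{1-\gamma^{-2}},\qquad \Delta_{1,2}=1\mp\beta c,\qquad \Delta=\Delta_1\Delta_2,\\
&y_j=\frac{2p_jk}{s}=\frac{z\Delta_j}{2},\qquad x_1=1-y_2,\qquad x_2=1-y_1 .
\end{aligned}
$$

The $x_j$ are the $\tau$ energy fractions in the center-of-mass system (cms). The $Z^0$ couplings are $g_{L,R}=g_V\pm g_A$, and $g^2=g_V^2+g_A^2$.

A $\tau$ with spin vector $\vec s$ decays with weight $1+\vec h\cdot\vec s$. The polarimeter vector $\vec h$ has unit length for a fully reconstructed hadronic decay [10]. For $\tau^\mp\to\pi^\mp\nu$ it is $\pm\hat p_\pi$. We measure $\vec h_{1,2}$ in the rest frames reached by boosts along axis 3, and put $h_j^0=1$. Integrated over the beam direction, the cross-section is

$$
d\sigma=\frac C4\,\beta z\,dx'\,dc\,\frac{d\Omega_1}{4\pi}\frac{d\Omega_2}{4\pi}\sum_{\mu,\nu=0}^3R_{\mu\nu}\,h_1^\mu h_2^\nu,\qquad C=\frac{\alpha}{\pi}\frac{\sigma_B}{g^2}. \tag{3}
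$$

Here $\sigma_B$ is the Born cross-section for massless leptons, and $\Omega_j$ is the direction of $\vec h_j$.

The spin-summed coefficient is

$$
R_{00}=\frac{8x'\beta^2S^2}{z^2\Delta^2}\left[g^2+2r(g_V^2-2g_A^2)\right]+\frac{4g^2+8rg_A^2}{\Delta}(1+a_\tau)-2g^2-6g_A^2a_\tau+O(|\kappa|^2). \tag{4}
$$

For $r\to0$, its linear term reproduces the photon spectrum of [2].

The longitudinal–transverse correlation is $R_{31}=R_{31}^{\rm SM}+a_\tau R_{31}^a+O(|\kappa|^2\gamma)$, with

$$
\begin{aligned}
R_{31}^a=\frac{2\gamma S}{\Delta}\Bigg\{&g^2\left[\frac{2\beta}{w}+\beta+c+\frac{c}{\gamma^2}-\frac{2(c-\beta)}{\gamma^2\Delta}\right]\\
&-\frac{g_A^2}{\gamma^2}\left[\frac{2\beta}{w}+2(\beta+c)+z(\beta-c)-\frac{2x'c}{\gamma^2\Delta}\right]\Bigg\},
\end{aligned} \tag{5}
$$

$$
\begin{aligned}
R_{31}^{\rm SM}=\frac{2S}{\gamma\Delta}\Bigg\{&g^2\left[\frac{2\beta}{w\Delta_2}+2c-\frac{2(c-\beta)}{\Delta}\right]\\
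&-g_A^2\left[2(\beta+c)+\frac{x'}{\gamma^2\Delta}\left(\frac{2\beta}{w}+\beta-c\right)\right]\Bigg\}.
\end{aligned} \tag{6}
$$

The electric dipole moment appears in the component normal to the event plane:

$$
\begin{aligned}
R_{32}=\tilde d\,\frac{2\gamma\beta S}{\Delta}\Bigg\{&g^2\left[\frac{2\beta}{w}+\beta+c+\frac{2(c-\beta)}{w\gamma^2\Delta}\right]\\
&-\frac{x'g_A^2}{\gamma^2}\left[c-\frac{\beta S^2}{\Delta}+\frac{c(2+w)}{w\gamma^2\Delta}\right]\Bigg\}.
\end{aligned} \tag{7}
$$

A CP transformation, which reverses $\tilde d$, gives $R_{13}(c)=-R_{31}(-c)$ and $R_{23}(c)=R_{32}(-c)$.

Equations (4)–(7) are exact in $m$. As a check, (5) and (6) vanish at threshold for $g_A=0$, where the pair is a spin singlet.

For $\gamma S\gg1$, the anomalous parts reduce to

$$
R_{31}+iR_{32}\simeq g^2\kappa\,\frac{\sqrt s}{m}\sqrt{\frac{x'}{y_1y_2}}\;x_2,\qquad
R_{13}+iR_{23}\simeq-g^2\kappa^*\frac{\sqrt s}{m}\sqrt{\frac{x'}{y_1y_2}}\;x_1 . \tag{8}
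$$

The Standard Model produces opposite helicities, and the dipole vertex produces equal ones. A transverse spin component lets the two interfere without a mass insertion. The result is proportional to $g^2$, so the small coupling $g_V$ does not suppress it.

The soft limit shows a second difference from (4). A gauge-invariant $Z\tau\tau\gamma$ contact interaction adds a term of order $k$ to the amplitude, and hence a term of order $w^0$ to $R_{\mu\nu}$. In (4), $a_\tau$ first appears at this same order, in agreement with the Burnett–Kroll theorem [11]. The spin-summed term can therefore be imitated by off-shell effects, a difficulty noted in [3]. In (5) and (7), the dipole moments appear already at order $1/w$. Low's theorem [11] fixes these terms from the static moments and the non-radiative vertex.

Let $\sigma_{LT}$ be the part linear in $a_\tau$ of the cross-section weighted with $9(h_1^3h_2^1-h_1^1h_2^3)$. The weight projects out $R_{31}-R_{13}$. Integration over $c$ gives the photon spectrum, again exact in $m$:

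$$
\frac{d\sigma_{LT}}{dx'}=\pi C\,a_\tau\left\{(\gamma-1)\left[g^2(1+x')-g_A^2\,\frac{2+z^2}{\gamma^2}\right]+g^2\beta^2z\right\}. \tag{9}
$$

Its integral is infrared finite:

$$
\sigma_{LT}=\alpha\,\sigma_B\,a_\tau\left[\frac{8}{15}\frac{\sqrt s}{m}-1+O\!\left(\frac m{\sqrt s}\right)\right]. \tag{10}
$$

In units of $(\alpha/\pi)\sigma_Ba_\tau$, the two displayed terms give 83 at the $Z^0$ peak. The linear term of the spin-summed rate [2] is $\frac12\ln(s/m^2)-\frac34-\frac32g_A^2/g^2=1.7$.

The beam direction $\hat b$ in the cms carries further information. We give this dependence for $\gamma S\gg1$ and $g_V=0$, $g_A=1$. Let $\hat p_j$ be the $\tau$ directions in the cms and $\hat y$ the unit vector of axis 2. Define

$$
\begin{aligned}
&T=\sqrt{\frac{y_1y_2}{x'}},\qquad \vec u=-T\,\frac{\hat p_1+\hat p_2}{1+\hat p_1\cdot\hat p_2},\qquad \hat e_j=\vec u+T\hat p_j,\\
&f_j=\tfrac34\left[1+(\hat b\cdot\hat p_j)^2\right],\qquad \phi_j=\tfrac32\left[1-(\vec u\cdot\hat b)\;\hat b\cdot(\hat e_j+i\hat y)\right].
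\end{aligned} \tag{11}
$$

Each $\hat e_j$ is a unit vector orthogonal to $\hat p_j$. Both $f_j$ and $\phi_j$ average to 1 over $\hat b$.

The sum in (3) now becomes a density $W$ with respect to $d\Omega_b/4\pi$. Its leading anomalous term is

$$
\delta W=\frac{\sqrt s}{m}\sqrt{\frac{x'}{y_1y_2}}\;\mathrm{Re}(\kappa\Phi),\qquad
\Phi=x_2\,\phi_2\,h_1^3\,h_2^{\perp*}-x_1\,\phi_1^*\,h_2^3\,h_1^\perp, \tag{12}
$$

where $h_j^\perp=h_j^1+ih_j^2$. The spin-summed density is

$$
\overline W=\frac{x_1^2f_1+x_2^2f_2}{y_1y_2}+a_\tau\left[\frac{3(1+\cos^2\theta_\gamma)}{S^2}-6\right]+|\kappa|^2W_{\rm quad}. \tag{13}
$$

Here $\theta_\gamma$ is the cms angle between photon and beam. The average of $W_{\rm quad}$ over $\hat b$ is $(x'+y_1y_2)/(2r)$, as in [1,2].

## 3 Numerical Results

All numbers below follow from closed formulae, with $\sqrt s=91.187$ GeV, $m=1.777$ GeV and $\alpha=1/137.036$. We impose the cuts

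$$
0.1\le x'\le0.9,\qquad |c|\le c_0=0.9 .
$$

They select $4.6\le E_\gamma\le41$ GeV and keep the photon about $26^\circ$ or more from each $\tau$ in the cms.

We use (12) and (13), dropping corrections of relative order $g_V^2/g_A^2=0.005$ and $1/(\gamma S)^2$. The latter parameter is 0.003 at the center of the selected region and reaches 0.08 at its corners. Three integrals occur:

$$
\begin{aligned}
J_1&=\int z\,dx'\,\frac{dc}{2}\;x'=0.1416,\qquad
J_2=\int z\,dx'\,\frac{dc}{2}\;y_1y_2=0.02694,\\
J_3&=\int\frac{z^3\,dz}{(2-z)^2}=0.1037 .
\end{aligned}
$$

Write $W=W_0+a_\tau W_1+a_\tau^2W_2$. For $N$ produced $\tau$ pairs, the sum of an event weight $O$ determines a small $a_\tau$ with the error

$$
\delta a_\tau=\left(\frac\alpha\pi N\,\mathcal I\right)^{-1/2},\qquad
\mathcal I[O]=\frac{\left(\int O\,W_1\right)^2}{\int O^2\,W_0}. \tag{14}
$$

The measure is $\frac14z\,dx'\,dc$, with averages over $\hat b$ and $\vec h_{1,2}$. The maximum over all weights is the Fisher information $\int W_1^2/W_0$ [12].

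**Momenta only.** Consider any analysis that uses only the momenta of $\tau^+$, $\tau^-$ and the photon. Since $f_j\ge\frac34$ and $x_1+x_2=2-z$, the first term of (13) is at least $3(2-z)^2/(2z^2S^2)$. The squared coefficient of $a_\tau$ averages over $\hat b$ to $84/(5S^4)-48/S^2+36$. Therefore

$$
\mathcal I_{\rm sum}\le J_3\left[\frac{14}{5}\ln\frac{1+c_0}{1-c_0}-4c_0(1+c_0^2)\right]=0.179 . \tag{15}
$$

This covers fits of the rate, the spectrum and the fully differential distribution. Extending $J_3$ to $0<z<1$ raises the bound only to 0.32.

**Spin correlations.** We choose

$$
O=\frac{\sqrt{x'y_1y_2}}{x_1^2+x_2^2}\;\mathrm{Re}\,\Phi . \tag{16}
$$

The square $O^2$ is even in each of $\vec h_1$ and $\vec h_2$, so only the spin-summed part of $W_0$ enters the denominator of (14). The average of $(\mathrm{Re}\,\Phi)^2$ over unit polarimeter vectors is $(x_1^2|\phi_1|^2+x_2^2|\phi_2|^2)/9$.

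If the beam direction is ignored, by setting $\phi_j=1$ in (16), this gives

$$
\mathcal I=\frac{s}{18m^2}\,J_1=20.7 . \tag{17}
$$

For the full weight, Appendix A gives the averages over $\hat b$

$$
\langle|\phi_i|^2\rangle=\frac{3}{20}(9+2T^2),\qquad \langle|\phi_i|^2f_j\rangle\le\frac{9}{140}(22+5T^2). \tag{18}
$$

The numerator and denominator of (14) contain weighted means of these quantities, with weights $x_j^2/(x_1^2+x_2^2)$. Using $x'T^2=y_1y_2$, we obtain

$$
\mathcal I[O]\ \ge\ \frac{7s}{360\,m^2}\,\frac{(9J_1+2J_2)^2}{22J_1+5J_2}=27.8 . \tag{19}
$$

This is more than 150 times the upper bound (15).

**The best possible decay analysis.** Rotate $\vec h_1$ by an angle $\chi$ and $\vec h_2$ by $-\chi$ about axis 3. At leading power, the Standard Model amplitude contains only opposite helicities. For each photon helicity, the dipole amplitude contains a single equal-helicity state. Thus $W_0$ and $W_2$ are independent of $\chi$, while $W_1$ is a pure first harmonic.

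The Cauchy–Schwarz inequality gives $|W_1|\le2\sqrt{W_0W_2}$. The average of $W_1^2/W_0$ over $\chi$ is then at most $2W_2$. Every analysis of the decay products consequently obeys

$$
\mathcal I\le\frac{s}{2m^2}(J_1+J_2)=222 . \tag{20}
$$

The weight (16) has the optimal scaling with $s/m^2$, and its error is within a factor 3 of this limit.

By (12), a phase of $\kappa$ is equivalent to a shift of $\chi$. The weight with $-\mathrm{Im}\,\Phi$ in place of $\mathrm{Re}\,\Phi$ therefore measures $\tilde d$ with the same error, and the two estimates are uncorrelated.

**Reach at a $Z^0$ factory.** Because $O$ is bilinear in the polarimeter vectors, the decay modes multiply (19) by $\mathcal B^2$, where $\mathcal B=\sum_f\mathrm{BR}_f\,\langle|\vec h|^2\rangle_f$. Hadronic modes have $\langle|\vec h|^2\rangle=1$. For leptonic modes the Michel spectrum gives

$$
\int_0^1\frac{2x^2(1-2x)^2}{3-2x}\,dx=9\ln3-\frac{29}{3}=0.221 .
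$$

Table 1 assumes $N=2\times10^{11}$, corresponding to $6\times10^{12}$ $Z^0$ bosons, and an event efficiency of 80%. Branching fractions are taken from [13].

| Analysis | $\mathcal B$ | $2\,\delta a_\tau$ | $2\,\delta d_\tau$ [$e$ cm] |
|---|---|---|---|
| Momenta only, any method | – | $\ge2.4\times10^{-4}$ | no linear term |
| Weight (16), $\pi\nu$ and $\rho\nu$ | 0.363 | $5.4\times10^{-5}$ | $3.0\times10^{-19}$ |
| Weight (16), adding $3\pi\nu$ | 0.546 | $3.6\times10^{-5}$ | $2.0\times10^{-19}$ |
| Weight (16), all decays | 0.726 | $2.7\times10^{-5}$ | $1.5\times10^{-19}$ |

*Table 1: Statistical reach with ideal reconstruction of the $\tau$ momenta and polarimeter vectors.*

The error on $a_\tau$ is 4.5 to 9 times smaller than any spin-summed analysis of these events can achieve. In the most idealized case, this one reaction matches the all-channel projection (2).

The reach for $d_\tau$ is about ten times better than (2), through the mechanism already identified in [8]. Non-radiative events can determine the electric form factor more precisely [7], but they do so at $q^2=M_Z^2$.

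The Standard Model term (6) has to be subtracted. With $\phi_j=1$, and at given $x'$ and $c$, it shifts the estimate of $a_\tau$ by

$$
\frac{R_{31}^aR_{31}^{\rm SM}+R_{13}^aR_{13}^{\rm SM}}{(R_{31}^a)^2+(R_{13}^a)^2}\simeq\frac{4m^2}{s}\,\frac{2/S^2-z}{x_1^2+x_2^2}. \tag{21}
$$

This is $2\times10^{-3}$ at $x'=\frac12$, $c=0$. Reaching the errors in Table 1 thus requires the shift to better than one per cent, and hence its one-loop correction, which we have not calculated. By comparison, the first row requires the Standard Model distribution to about $10^{-4}$ or better.

We have also not evaluated initial-state radiation, photon exchange or detector effects for these correlations. Table 1 gives a statistical reach and is not an experimental forecast.

In conclusion, the interference term of [2] is only a small part of the linear dependence of $\tau^+\tau^-\gamma$ production on $a_\tau$. The larger part lies in the spin correlation (5). It is enhanced by $\sqrt s/m_\tau$, it is tied to the static moment in the soft limit, and it raises the available information by two orders of magnitude before branching fractions.

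## Appendix A Amplitudes, Traces and Integrals

**The amplitude.** Let $\varepsilon$ be the $Z^0$ polarization and $\epsilon$ the conjugated photon polarization. Put $\Gamma=\not{\varepsilon}(g_LP_L+g_RP_R)$, $F=\not{\epsilon}\not{k}$ and $\hat\kappa=a_\tau-i\tilde d\gamma_5$. The Dirac equation and $\not{k}\not{\epsilon}\not{k}=0$ bring the two diagrams to the form

$$
\begin{aligned}
M={}&\left(\frac{p_1\epsilon}{p_1k}-\frac{p_2\epsilon}{p_2k}\right)\bar u\,\Gamma v
+\frac{1}{2p_1k}\,\bar u\,F\left[1+\frac{\hat\kappa}{2m}(\not{p}_1+m)\right]\Gamma v\\
&+\frac{1}{2p_2k}\,\bar u\,\Gamma\left[1+(m-\not{p}_2)\frac{\hat\kappa}{2m}\right]Fv .
\end{aligned} \tag{A.1}
$$

We work in the pair frame and in the chiral representation, with $\gamma_5=\mathrm{diag}(-1,1)$. Let $\Lambda=\gamma(1+\beta\sigma_3)$ and $B=\sqrt\Lambda$. The spinors are

$$
\bar u=\sqrt m\,(\xi^\dagger B,\ \xi^\dagger B^{-1}),\qquad v=\sqrt m\,(B\eta,\ -B^{-1}\eta)^{\mathsf T},
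$$

with $\xi\xi^\dagger=\frac12(1+\vec h_1\cdot\vec\sigma)$ and $\eta\eta^\dagger=\frac12(1-\vec h_2\cdot\vec\sigma)$.

For positive photon helicity take $\vec\epsilon=(c,-i,-S)/\sqrt2$. Only the upper left block of $F$ is then non-zero. It equals $-2\sqrt2\,k^0n$, where $n=\frac12(c\sigma_1-i\sigma_2-S\sigma_3)$.

The boosts act as $BnB^{-1}=\gamma\Delta_1n_1$ and $B^{-1}nB=\gamma\Delta_2n_2$, with

$$
n_j=\tfrac12(c_j\sigma_1-i\sigma_2-s_j\sigma_3),\qquad c_{1,2}=\frac{c\mp\beta}{\Delta_{1,2}},\qquad s_j=\frac{S}{\gamma\Delta_j}.
$$

We further define

$$
\mathsf R=B(\varepsilon_0-\vec\varepsilon\cdot\vec\sigma)B^{-1},\quad
\mathsf L=B^{-1}(\varepsilon_0+\vec\varepsilon\cdot\vec\sigma)B,\quad
\mathsf G=g_L\mathsf L-g_R\mathsf R,\quad
\lambda=\frac{\beta S}{\gamma w\Delta}.
$$

The Born amplitude is $m\,\xi^\dagger\mathsf G\eta$. The off-diagonal blocks of $\not{p}_{1,2}$ are $m\Lambda^{\pm1}$. Multiplying out (A.1) gives $M=\sqrt2\,\xi^\dagger\mathcal M\eta$, with

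$$
\mathcal M=\mathcal M_0+\kappa\mathcal M_1,\qquad
\mathcal M_0=\lambda\mathsf G+g_Rn_1\mathsf R-g_L\mathsf Ln_2,\qquad
\mathcal M_1=-\tfrac12(n_1\mathsf G+\mathsf Gn_2). \tag{A.2}
$$

The opposite photon helicity follows by reflection in the event plane. One exchanges $g_L\leftrightarrow g_R$ and replaces $\kappa\to\kappa^*$, $\varepsilon_2\to-\varepsilon_2$ and $\vec h_j\to(-h_j^1,h_j^2,-h_j^3)$.

The phase space is $s\,dy_1dy_2/(128\pi^3)$, with $dy_1dy_2=\frac12\beta z\,dx'dc$. Dividing by the massless two-body result $4g^2s/(8\pi)$ yields (3), with

$$
R_{\mu\nu}=\tfrac14\sum\mathrm{tr}\left[H\mathcal MK\mathcal M^\dagger\right],\qquad H=(1,\vec\sigma)_\mu,\qquad K=(1,-\vec\sigma)_\nu . \tag{A.3}
$$

The sum runs over both photon helicities and the three $Z^0$ polarizations.

**The traces.** The $Z^0$ polarization sum is $-g^{\mu\nu}+P^\mu P^\nu/s$, with $P=p_1+p_2+k$. For a $2\times2$ matrix $V$ put $\tilde V=\mathrm{tr}V-V$. Since $\sum_i\sigma_iV\sigma_i=2\,\mathrm{tr}V-V$, the metric term gives

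$$
\sum\mathsf RV\mathsf R^\dagger=2\Lambda\tilde V\Lambda,\qquad
\sum\mathsf LV\mathsf L^\dagger=2\Lambda^{-1}\tilde V\Lambda^{-1},\qquad
\sum\mathsf RV\mathsf L^\dagger=\sum\mathsf LV\mathsf R^\dagger=-2\,\mathrm{tr}V .
$$

For $\varepsilon=P/\sqrt s$ the vector current drops out. Equation (A.2) then gives $\mathcal M_p=-g_A\sqrt{x'}\,U_p$ for $p=0,1$, where

$$
U_0=-2\lambda+\frac{2\nu}{\gamma^2\Delta},\qquad U_1=w\nu+n_1+n_2,\qquad
\nu=\tfrac12\left[c\sigma_1-i\sigma_2-\gamma S(\beta+\sigma_3)\right].
$$

For positive photon helicity we can therefore write

$$
\sum_\varepsilon\mathrm{tr}\left[H\mathcal M_pK\mathcal M_0^\dagger\right]=g_R^2X_R+g_L^2X_L+g_Lg_RY+x'g_A^2Q,\qquad Q=\mathrm{tr}\left[HU_pKU_0^\dagger\right].
$$

Put $A_j=\lambda-n_j$ and $D=\lambda+n_2^\dagger$. For $p=0$,

$$
\begin{aligned}
X_R&=2\,\mathrm{tr}[A_1^\dagger HA_1\Lambda\tilde K\Lambda],\qquad
X_L=2\,\mathrm{tr}[H\Lambda^{-1}D\tilde KD^\dagger\Lambda^{-1}],\\
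Y&=4\,\mathrm{Re}\left(\mathrm{tr}[HA_1]\,\mathrm{tr}[KA_2^\dagger]\right).
\end{aligned}
$$

For $p=1$,

$$
\begin{aligned}
X_R&=\mathrm{tr}[A_1^\dagger H(\Lambda\tilde Kn_2\Lambda-n_1\Lambda\tilde K\Lambda)],\\
X_L&=\mathrm{tr}[H\Lambda^{-1}D\tilde Kn_2\Lambda^{-1}-Hn_1\Lambda^{-1}D\tilde K\Lambda^{-1}],\\
Y&=-\mathrm{tr}[A_1^\dagger Hn_1]\,\mathrm{tr}K-\mathrm{tr}[A_1^\dagger H]\,\mathrm{tr}[n_2K]-\mathrm{tr}[Hn_1]\,\mathrm{tr}[KA_2^\dagger]-\mathrm{tr}H\,\mathrm{tr}[n_2KA_2^\dagger].
\end{aligned}
$$

For the components $00$, $31$ and $32$, the other helicity symmetrizes $g_L\leftrightarrow g_R$. With $X=X_R+X_L$, set

$$
\Sigma_p=g^2X+(g_V^2-g_A^2)Y+x'g_A^2Q .
$$

Then

$$
R_{\mu\nu}=\tfrac12\Sigma_0+\mathrm{Re}(\kappa\Sigma_1)+O(|\kappa|^2). \tag{A.4}
$$

To evaluate the traces, write $\Lambda^2=\mathrm{ch}+\mathrm{sh}\,\sigma_3$, with $\mathrm{ch}=2\gamma^2-1$ and $\mathrm{sh}=2\gamma^2\beta$. Use $\Lambda\sigma_{1,2}\Lambda=\sigma_{1,2}$ and

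$$
\mathrm{ch}+c_1\mathrm{sh}=\frac{\Delta_2}{\Delta_1},\qquad
\mathrm{ch}-c_2\mathrm{sh}=\frac{\Delta_1}{\Delta_2},\qquad
c_2\mathrm{ch}-\mathrm{sh}=\frac{c_1\Delta_1}{\Delta_2},\qquad
\beta^2S^2=\Delta-\gamma^{-2}.
$$

The results are:

| $p$; $\mu\nu$ | $X$ | $Y$ | $Q$ |
|---|---|---|---|
| 0; 00 | $8\lambda^2\mathrm{ch}+4\lambda(s_1+s_2)\mathrm{sh}+\frac8\Delta-4$ | $16\lambda^2$ | $\frac{8\lambda^2}{x'}+\frac{4}{\gamma^2\Delta}$ |
| 1; 00 | $\frac4\Delta-4$ | $4$ | $\frac2{x'}+\frac{2}{\gamma^2\Delta}$ |
| 0; 31 | $4\lambda-2c_1s_1+(4\lambda-2c_1s_2)\frac{\Delta_1}{\Delta_2}$ | $4s_1c_2$ | $-\frac{4S}{\gamma^3\Delta^2}\left(\frac{2\beta}w+\beta-c\right)$ |
| 1; 31 | $4\gamma^2\lambda+s_1c_2\mathrm{ch}-c_1\left(s_1+s_2+s_2\frac{\Delta_1}{\Delta_2}\right)$ | $2s_1c_2$ | $-\frac{2S}{\gamma\Delta}\left[\beta\left(w+2+\frac2w\right)-wc-\frac{2c}{\gamma^2\Delta}\right]$ |
| 1; 32 | $-i\left[2\lambda(c_1+c_2\mathrm{ch})+s_1c_2\mathrm{sh}\right]$ | $0$ | $\frac{2i\beta S}{\gamma\Delta}\left(c+c_1+\frac{c_1+c_2}{w}\right)$ |

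The Standard Model and $|\kappa|^2$ terms of $R_{32}$ vanish. They must be real, but are traces of real matrices with a single $\sigma_2$. Inserting the table in (A.4) gives (4)–(7).

**The high-energy limit.** Take $g_L=-g_R=1$ and $\varepsilon_\pm=\varepsilon_1\pm i\varepsilon_2$. For $\gamma S\gg1$, (A.2) becomes

$$
\mathcal M_1\simeq\begin{pmatrix}2\gamma\varepsilon_1&\varepsilon_0-\varepsilon_-\cot\theta\\-\varepsilon_0-\varepsilon_+\cot\theta&O(1/\gamma)\end{pmatrix},
$$

$$
\mathcal M_0\simeq\begin{pmatrix}\dfrac1\gamma\left[\dfrac{(2+w)\varepsilon_0}{wS}-\varepsilon_3\cot\theta-\varepsilon_1\right]&\varepsilon_0+\varepsilon_3-\dfrac{x_2\,\varepsilon_-}{\sqrt{y_1y_2}}\\[2ex] \varepsilon_3-\varepsilon_0+\dfrac{x_1\,\varepsilon_+}{\sqrt{y_1y_2}}&O(1/\gamma)\end{pmatrix}. \tag{A.5}
$$

In the cms, the unpolarized electron tensor is $\frac32(\delta_{ij}-\hat b_i\hat b_j)$, which is a sum over real polarization vectors. For real $\varepsilon$, (A.5) gives

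$$
\mathrm{tr}\,\mathcal M_1\mathcal M_0^\dagger=2\left[\varepsilon^\mu\varepsilon_\mu+\frac{\varepsilon_T^2}{S^2}\right],\qquad
\varepsilon_T^2=(c\,\varepsilon_1-S\varepsilon_3)^2+\varepsilon_2^2 .
$$

The electron tensor replaces $\varepsilon^\mu\varepsilon_\mu$ by $-3$ and $\varepsilon_T^2$ by $\frac32(1+\cos^2\theta_\gamma)$. This is the linear term of (13). The trace is real, so there is no term linear in $\tilde d$.

The unit four-vector along axis 1 is orthogonal to $p_1$ and $p_2$. Its cms components are $(-T,\vec u)$. In terms of the cms vector $\vec\varepsilon$, the leading entries of $\mathcal M$ are therefore

$$
\mathcal M_{11}=2\kappa\gamma\,\vec\varepsilon\cdot\vec u,\qquad
\mathcal M_{12}=-\frac{x_2\,\vec\varepsilon\cdot(\hat e_2-i\hat y)}{\sqrt{y_1y_2}},\qquad
\mathcal M_{21}=\frac{x_1\,\vec\varepsilon\cdot(\hat e_1+i\hat y)}{\sqrt{y_1y_2}} .
$$

Their squares give the other two terms of (13). After adding the opposite helicity, the single-spin terms cancel, and

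$$
R_{31}+iR_{32}=-\mathcal M_{11}\mathcal M_{12}^*,\qquad R_{13}+iR_{23}=-\mathcal M_{21}\mathcal M_{11}^* .
$$

Contraction with the electron tensor gives (12). Its average over $\hat b$ reproduces (8) without using the table of traces.

**The integrals.** Equation (9) follows from the part of (5) that is even in $c$, together with

$$
\int_{-1}^1\frac{S\,dc}{\Delta}=\frac{\pi\gamma}{\gamma+1},\qquad \int_{-1}^1\frac{S\,dc}{\Delta^2}=\frac{\pi\gamma}{2}.
$$

For (18), put $b_e=\hat b\cdot\hat e_i$ and $b_p=\hat b\cdot\hat p_i$. Then

$$
\psi\equiv\tfrac49|\phi_i|^2=1-b_e^2-b_e^2b_p^2+2Tb_eb_p^3+T^2b_p^2(1-b_p^2).
$$

Its averages over the sphere are

$$
105\,\big\langle\psi\,\{1,\ b_p^2,\ b_e^2,\ b_eb_p\}\big\rangle=\{63+14T^2,\ \ 25+6T^2,\ \ 11+4T^2,\ \ 6T\}.
$$

The first two entries give (18) for $j=i$, with equality. The other $\tau$ has direction $\hat p_j=-[2T\hat e_i+(1-T^2)\hat p_i]/(1+T^2)$. Hence

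$$
105\,\langle\psi\,(\hat b\cdot\hat p_j)^2\rangle=25+6T^2-\frac{32T^2}{1+T^2}\le25+6T^2,
$$

which proves the inequality for $j\ne i$.

Finally, with $z$ running between the cuts,

$$
\begin{aligned}
J_1&=c_0\left[\frac{z^2}2-\frac{z^3}3\right],\qquad
J_2=\frac1{16}\left(c_0-\frac{c_0^3}3\right)\left[z^4\right],\\
J_3&=\left[\frac{8}{2-z}+12\ln(2-z)+4z+\frac{z^2}{2}\right].
\end{aligned}
$$

## References

[1] J. A. Grifols and A. Méndez, Phys. Lett. B255 (1991) 611; erratum B259 (1991) 512.

[2] J. Biebel and T. Riemann, Z. Phys. C76 (1997) 53, hep-ph/9610437.

[3] S. S. Gau, T. Paul, J. Swain and L. Taylor, Nucl. Phys. B523 (1998) 439, hep-ph/9712360.

[4] L3 Collaboration, Phys. Lett. B434 (1998) 169; OPAL Collaboration, Phys. Lett. B431 (1998) 188.

[5] D. Buttazzo, G. Levati, Y. Ma, F. Maltoni, P. Paradisi and Z. Wang, arXiv:2610.12623.

[6] J. Bernabéu, G. A. González-Sprinberg, M. Tung and J. Vidal, Nucl. Phys. B436 (1995) 474.

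[7] X.-Y. Du, Z.-Y. Zou, X.-G. He and K. Xie, arXiv:2609.18892.

[8] D. Bruß, O. Nachtmann and P. Overmann, Eur. Phys. J. C1 (1998) 191, hep-ph/9703216.

[9] S. D. Rindani and M. M. Tung, hep-ph/9702349 and hep-ph/9904319.

[10] Y.-S. Tsai, Phys. Rev. D4 (1971) 2821; J. H. Kühn, Phys. Rev. D52 (1995) 3128.

[11] F. E. Low, Phys. Rev. 110 (1958) 974; T. H. Burnett and N. M. Kroll, Phys. Rev. Lett. 20 (1968) 86.

[12] D. Atwood and A. Soni, Phys. Rev. D45 (1992) 2405; M. Davier, L. Duflot, F. Le Diberder and A. Rougé, Phys. Lett. B306 (1993) 411; M. Diehl and O. Nachtmann, Z. Phys. C62 (1994) 397.

[13] Particle Data Group, S. Navas et al., Phys. Rev. D110 (2024) 030001.
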